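\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\bS}{\mathbf S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\rM}{\mathrm M}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\tp}{{}^{\mathrm t}}
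\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Openness of the twistor property at an irregular singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.~Sabbah's theorem that, on a disc, the polarized twistor property spreads from the irregular nearby cycles to a neighbourhood of the singular point. The proof does not use a formal decomposition with parameter, asymptotic expansions, or the tame case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Wild twistor $\cD$-modules were defined by C.~Sabbah in \cite{S09}, as an extension of the regular theory of \cite{S05}. The main theorem of \cite{S09} concerns a disc with one singular point: if the irregular nearby cycles there are polarized, then all fibres close to that point are polarized pure twistor structures. This is the wild counterpart of the fact that a polarized mixed Hodge structure generates a nilpotent orbit \cite{CKS}.

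The proof in \cite{S09} goes through a formal decomposition depending on the twistor parameter $z$, normal forms for the regular factors, sectorial liftings, and a complete asymptotic expansion of the pairing. For TERP structures, the corresponding result is due to C.~Hertling and Ch.~Sevenheck \cite[Th.~9.3]{HS}, after B.~Dubrovin \cite[Prop.~2.2]{Du} in the semisimple case; it combines the regular case with a Riemann boundary value problem. T.~Mochizuki \cite{Mo1,Mo2} treats such questions in any dimension by successive reductions: from wild to tame objects through the Stokes structure, then to nilpotent orbits, and then to split ones.

Our purpose is to prove Sabbah's theorem (Theorem \ref{th:main} below) directly and in full generality. There are four steps.
\begin{enumerate}
\item A Lagrange interpolation between the $V$-filtrations of the exponential twists lifts a basis of the nearby cycles to a convergent basis of the module (\S\ref{ss:adapted}). This replaces the formal theory.
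\item One contraction argument makes the connection block-diagonal on a sector, uniformly down to $z=0$ (\S\ref{ss:sectorial}).
\item The leading term of the pairing is read from its differential equations by repeatedly improving a crude bound (\S\ref{ss:asympt}). The resonant values $z=\pm i$ are reached by continuity.
\item The local bases are glued by a partition of unity, and a perturbation lemma gives purity (\S\ref{ss:purity}).
\end{enumerate}
Besides the formalism of specialization of \cite{S05} and textbook algebra and analysis, we use the Turrittin--Levelt theorem for the single connection at $z=1$, and the Birkhoff--Grothendieck theorem.

Several ingredients are borrowed. The factors by which we normalize bases are those of \cite{S05,S09}, and the rescaling by powers of $\log|t|$ comes from Hodge theory \cite{Sch,CKS}. Step (2) is a weak form of the classical block-diagonalization theorem, proved with the usual Riccati equation (see \cite{Sib}). The principle that Stokes factors stay small after conjugation by the exponentials $e^{z\ov\varphi}$ underlies \cite{Du,HS,Mo1}; see also \cite[\S5.5]{S09}.

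\begin{remark*}
In \cite[\S5.4]{S09}, purity is deduced from the fact that the matrix of the pairing is close to a diagonal matrix of exponentials. Remark \ref{rem:example} shows that this fact alone is not sufficient. For this reason we use sectorial bases over the whole disc $|z|\leq1$.
\end{remark*}

\section{Preliminaries}

In \S\S\ref{ss:notation} and \ref{ss:spe} we recall the definitions of \cite{S05,S09} in dimension one. In \S\ref{ss:criterion} we prove the perturbation lemma.

\subsection{Notation and conventions}\label{ss:notation}
Let $X$ be a disc with coordinate $t$, which we shrink freely. Put $X^*=X\smallsetminus\{0\}$ and $L=-\log|t|^2$. Let $\Delta=\{|z|\leq1\}$ and $\bS=\{|z|=1\}$. Holomorphic objects on $\Delta$ or $X\times\Delta$ are germs along these sets. We write $\cO$ for the holomorphic functions of $(t,z)$, and set $\cR=\cO\langle z\partial_t\rangle$ and $D=zt\partial_t$. For a function or a matrix $g$, and $z\in\bS$, put $g^c(t,z)=\ov{g(t,-z)}$.

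By a \emph{triple} we mean an object $\cT=(\cM,\cM,C)$ of the category $\wt\cR\text{-Triples}(X)$ of \cite[\S1.2]{S09}; we drop the tildes. Thus $\cM$ is a coherent $\cR[t^{-1}]$-module. If $m$ and $m'$ are sections defined near $z\in\bS$ and near $-z$ respectively, then $C(m,m')$ is a distribution on $t\neq0$, with moderate growth at $t=0$ and continuous in $z$. The rules are
\begin{equation}\label{eq:rules}
\begin{gathered}
C(gm,hm')=g\,h^c\,C(m,m'),\\
t\partial_tC(m,m')=C(z^{-1}Dm,m'),\qquad \ov t\partial_{\ov t}\,C(m,m')=C(m,z^{-1}Dm').
\end{gathered}
\end{equation}
The pairing is \emph{Hermitian} if $C(m,m')=C(m',m)^c$. Bases are written as rows, and $C(e,e')$ is the matrix with entries $C(e_i,e'_j)$.

Over a point, a Hermitian triple is a holomorphic bundle $\cH$ on $\Delta$ with such a pairing along $\bS$. It is a polarized pure twistor structure of weight $0$, for the duality $(\mathrm{id},\mathrm{id})$, exactly when $\cH$ has a holomorphic basis $e$ on $\Delta$ with $C(e,e)=I$. We then call it \emph{polarized pure}.

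The letter $\delta$ denotes a positive constant, which may be decreased finitely many times.

\subsection{Specialization with exponential twist}\label{ss:spe}
For $\beta=\beta'+i\beta''\in\CC$, put
\[
\beta\star z=z\beta'+i\beta''(z^2+1)/2,\qquad \ell_z(\beta)=\re(\beta'+iz\beta'').
\]
The twist of $\cT$ by $\cE^{-\varphi/z}$, for $\varphi\in t^{-1}\CC[t^{-1}]$, is the module $\cM$ equipped with
\[
D_\varphi=D-t\varphi',\qquad C_\varphi=e^{z\ov\varphi-\varphi/z}\,C.
\]
The last exponential has modulus one on $\bS$. Strict specializability of the twist provides the following data \cite[\S\S3.3, 3.4]{S05}.
\begin{itemize}
\item[(V1)] Near each point $(0,z_0)$ there is an exhaustive decreasing filtration $V_\varphi^b$ of $\cM$, indexed by $b\in\RR$ with discrete jumps, by coherent $\cO\langle D_\varphi\rangle$-modules such that $tV_\varphi^b=V_\varphi^{b+1}$.
\item[(V2)] We have $V_\varphi^b/V_\varphi^{>b}=\bigoplus_{\ell_{z_0}(\beta)=b}\psi^{\varphi,\beta}$. Here $\psi^{\varphi,\beta}$ is a vector bundle on $\Delta$ on which $N=\beta\star z-D_\varphi$ is nilpotent. Multiplication by $t$ identifies $\psi^{\varphi,\beta}$ with $\psi^{\varphi,\beta+1}$, and finitely many $\beta$ occur modulo $\ZZ$.
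\item[(V3)] For $z_1$ close to $z_0$, the filtration at $z_1$ is the refinement of the filtration at $z_0$ which gives the summand $\psi^{\varphi,\beta}$ the index $\ell_{z_1}(\beta)$. This is how the $\psi^{\varphi,\beta}$ are glued along $\Delta$.
\end{itemize}
If $m,m'$ lift sections $u,u'$ of $\psi^{\varphi,\beta}$ at $z_0\in\bS$ and $-z_0$, the specialized pairing is
\begin{equation}\label{eq:res}
K(u,u')=\Res_{s=-1-\beta\star z/z}\int|t|^{2s}\,C_\varphi(m,m')\,\chi(t)\,\tfrac{i}{2\pi}\,dt\wedge d\ov t.
\end{equation}
Here $\chi$ is a cut-off function equal to $1$ near $0$, and the integral is continued from $\re s\gg0$ \cite[\S3.6]{S05}. The operator $\nu=N/z$ is self-adjoint for $K$, and the monodromy filtration $\rM_\bullet$ of $N$ satisfies $K(\rM_a,\rM_b)=0$ for $a+b<0$. The object $P\gr^\rM_\ell\psi_t^{\varphi,\beta}\cT(\ell/2)$ is the primitive part of $\gr_\ell^\rM\psi^{\varphi,\beta}$, with the pairing $K(\nu^\ell\,\cdot\,,\cdot)$.

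Let $\rho_q$ be the map $t_q\mapsto t=t_q^q$. The triple $\cT$ is \emph{strictly specializable with ramification and exponential twist} if all twists of all the $\rho_q^+\cT$ are strictly specializable. Its \emph{minimal extension} $\cT_{\min}$ \cite[\S1.5]{S09} is a triple of $\cR$-modules whose localization is $\cT$. The underlying module $\cM_{\min}\subset\cM$ is generated over $\cR$ by $V^{>-1}$ (taken for $\varphi=0$), and it is strictly specializable along $t=0$ \cite[\S3.4.b]{S05}.

\subsection{A criterion for purity}\label{ss:criterion}

\begin{lemma}\label{lem:criterion}
Given $d\geq1$ and $p>2$, there is $\epsilon>0$ with the following property. Let $\cH$ be a holomorphic bundle of rank $d$ on $\Delta$, with a Hermitian pairing $C$ which is holomorphic near $\bS$. Suppose that $\cH$ has a $C^\infty$ basis $\beps$ on $\Delta$ with
\[
\partial_{\ov z}\beps=\beps a,\qquad \|a\|_{L^p(\Delta)}\leq\epsilon,\qquad \sup\nolimits_\bS|C(\beps,\beps)-I|\leq\epsilon.
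\]
Then $(\cH,C)$ is polarized pure.
\end{lemma}

\begin{proof}
The Cauchy transform $\mathcal C$ is a right inverse of $\partial_{\ov z}$, and it is bounded from $L^p(\Delta)$ to $C^0(\Delta)$ by H\"older's inequality. Hence $g=I-\mathcal C(ag)$ has a continuous solution $g=I+O(\epsilon)$. The basis $h=\beps g$ is continuous on $\Delta$ and holomorphic inside. For small $\epsilon$, the matrix $\Gamma=C(h,h)$ satisfies $|\Gamma-I|\leq1/4$ in operator norm.

So $C$ is nondegenerate, and it glues $\cH$ to its conjugate dual, which lives on $|z|\geq1$. The resulting bundle on $\mathbb P^1$ has degree $0$, since $\det\Gamma$ has winding number $0$. Its global sections are the sections $v$ of $\cH$ such that, for every section $w$ of $\cH$, the function $C(v,w)$ extends holomorphically to $1\leq|z|\leq\infty$.

Let $v=hy$ be such a section, and let $\pi_+$ be the projection of $L^2(\bS)$ onto the Fourier modes of positive index. Then $\pi_+(\tp\Gamma y)=0$. For the $L^2$ norm of the measure of mass one, this gives
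\[
\|y-y(0)\|=\|\pi_+\big((I-\tp\Gamma)y\big)\|\leq\|y\|/4.
\]
Thus no nonzero global section vanishes at $0$. By the Birkhoff--Grothendieck theorem the bundle is a sum of line bundles. Their degrees are $\leq0$ and add up to $0$, so the bundle is trivial.

For global sections $v,w$, the function $C(v,w)=C(w,v)^c$ extends to both sides of $\bS$, hence is constant. This defines a Hermitian form. Averaging $C(v,v)=\tp y\,\Gamma y^c$ over $\bS$, and using $\|y(-z)-y(z)\|\leq\|y\|/2$, we find $C(v,v)\geq\|y\|^2/4$. The form is therefore positive definite, and we take an orthonormal basis for it.
\end{proof}

\section{Local bases of $\cR$-modules in dimension one}\label{s:bases}

In this section, $\cM$ is a coherent $\cR[t^{-1}]$-module which is $\cO$-locally free of rank $d$ on $t\neq0$, and whose exponential twists are all strictly specializable. No pairing is involved.

\subsection{Freeness and exponential factors}

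\begin{lemma}\label{lem:free}
Near each point $(0,z_0)$, the module $\cM$ is free of rank $d$ over $\cO[t^{-1}]$.
\end{lemma}

\begin{proof}
Locally $\cM=\cN[t^{-1}]$, where $\cN$ is a coherent $\cR$-module with a good filtration $F$. Let $\tau$ be the symbol of $z\partial_t$. The characteristic variety of $\cN$ lies in $\{t\tau=0\}$, so a power of $t\tau$ kills $\gr^F\cN$. Hence $\gr^F_n\cN$ is $t$-torsion for all large $n$, and $\cM=(F_n\cN)[t^{-1}]$. The torsion of the coherent $\cO$-module $F_n\cN$ is supported in $t=0$. So the germ of $\cM$ is finitely generated and torsion free over $\cO_{(0,z_0)}[t^{-1}]$. This ring is factorial of dimension one, hence principal. A basis of the germ is a basis nearby, by coherence.
\end{proof}

Let $\widehat M$ be the $d$-dimensional $\CC(\!(t)\!)$-vector space with connection obtained from $\cM$ at $z=1$. The Turrittin--Levelt theorem \cite{Le} says that the following holds after pull-back by a suitable $\rho_q$.
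\begin{itemize}
\item[(TL)] There are a finite set $\Phi\subset t^{-1}\CC[t^{-1}]$ and a decomposition $\widehat M=\bigoplus_{\varphi\in\Phi}\widehat M_\varphi$, compatible with the connection, such that $\widehat M_\varphi$ has a $\CC[\![t]\!]$-lattice stable under $t\partial_t-t\varphi'$.
\end{itemize}
We assume (TL) for the rest of the section, and we fix an integer $k\geq1$ bounding the pole orders of the elements of $\Phi$.

\subsection{Adapted bases}\label{ss:adapted}
Put
\[
\Psi=\bigoplus_{\varphi\in\Phi}\ \bigoplus_{-1<\beta'\leq0}\psi^{\varphi,\beta},
\]
and fix a basis $u=(u_i)$ of $\Psi$ on $\Delta$, with $u_i\in\psi^{\varphi_i,\beta_i}$. Let $B_0(z)$ be the matrix of $\bigoplus(\beta\star z-N)$ in this basis, and set
\[
\Lambda=\diag(\varphi_j),\qquad A=\diag\big(|t|^{\beta_j'+iz\beta_j''}\big).
\]
Unless otherwise stated, \emph{blocks} of matrices are indexed by $\Phi\times\Phi$. We write $\ord$ for the $t$-adic order of a germ in $\cO_{(0,z_0)}[t^{-1}]$.

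\begin{definition}
Let $z_0\in\Delta$ and $b_i=\ell_{z_0}(\beta_i)$. A family $e=(e_i)$ of germs of $\cM$ at $(0,z_0)$ is \emph{adapted at $z_0$} if, for each $i$,
\[
e_i\in V_{\varphi_i}^{b_i}\ \text{ has class }u_i,\qquad\text{and}\qquad e_i\in V_\eta^{>b_i+k}\ \text{ for all }\eta\in\Phi\smallsetminus\{\varphi_i\}.
\]
A matrix $P$ over $\cO_{(0,z_0)}[t^{-1}]$ is \emph{small at $z_0$} if $\ord P_{ij}+b_i>b_j$ for all $i,j$.
\end{definition}

By (V3), an adapted family remains adapted at all points close to $z_0$. Since $|A_{jj}|=|t|^{\ell_z(\beta_j)}$, a small matrix satisfies
\begin{equation}\label{eq:small}
APA^{-1}=O(|t|^\delta)\quad\text{uniformly for $z$ near $z_0$.}
\end{equation}

\begin{proposition}\label{prop:adapted}
Adapted families exist at every $z_0\in\Delta$, and they are $\cO[t^{-1}]$-bases of $\cM$. Two of them differ by a base change $I+P$ with $P$ small. In each of them, the matrix of $D$ is $t\Lambda'+B_0+P$ with $P$ small.
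\end{proposition}

\begin{proof}
\emph{Existence.} Let $\varphi=\varphi_i$. Number the other elements $\eta_1,\eta_2,\dots$ of $\Phi$ so that the pole order of $\varphi-\eta_j$ is nondecreasing in $j$. Put $T_j=(t\varphi'-t\eta_j')^{-1}D_{\eta_j}$. For every $\eta\in\Phi$ we have
\[
T_j=\frac{\eta'-\eta_j'}{\varphi'-\eta_j'}+\frac1{t\varphi'-t\eta_j'}\,D_\eta .
\]
The second term sends $V_\eta^b$ into $V_\eta^{b+1}$. The first term equals $1$ for $\eta=\varphi$ and $0$ for $\eta=\eta_j$. By our numbering, it is holomorphic for $\eta=\eta_l$ with $l<j$. Therefore $T_j$ induces the identity on $\gr_{V_\varphi}$, raises the $V_{\eta_j}$-index by one, and preserves $V_{\eta_l}$ for $l<j$. To obtain $e_i$, take any lift of $u_i$, apply a high power of $T_1$, then a high power of $T_2$, and so on.

\emph{Independence.} Put $W^b=\bigcap_{\varphi\in\Phi}V_\varphi^b$, and define $W^{>b}$ likewise. The elements $t^ne_i$ with $n+b_i=b$ lie in $W^b$, and their images form a basis of $\bigoplus_\varphi\gr^b_{V_\varphi}$. Looking at leading terms, we see that for $a_i\in\cO_{(0,z_0)}[t^{-1}]$,
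\begin{equation}\label{eq:W}
\sum a_ie_i\in W^b\iff \ord a_i+b_i\geq b\ \text{ for all }i.
\end{equation}
In particular the $e_i$ are independent, and $\Psi$ has rank $\leq d$.

\emph{The rank of $\Psi$.} We compute it at $z_0=1$. The image of $V_\varphi^0$ in $\widehat M_\varphi$ spans a $\CC[\![t]\!]$-submodule $E$. By (V1), $E$ generates $\widehat M_\varphi$ over $\CC(\!(t)\!)$. Since $V^0_\varphi$ is finitely generated over $\cO\langle D_\varphi\rangle$, the module $E$ lies in $t^{-n}$ times the lattice of (TL), for some $n$. So $E$ is a lattice. The surjection $V_\varphi^0/V_\varphi^1\to E/tE$ shows that $V_\varphi^0/V_\varphi^1$ has rank at least $\dim\widehat M_\varphi$. Summing over $\varphi$, we find that $\Psi$ has rank exactly $d$.

\emph{Generation.} Let $z_0$ be arbitrary again, and let $m$ be a germ of $\cM$. As the $e_i$ are $d$ independent elements, $gm=\sum a_ie_i$ for some nonzero holomorphic germ $g$. By subtracting leading terms successively we find, for each $n$, Laurent polynomials $p_i$ in $t$ such that $m-\sum p_ie_i\in W^n$. Their pole orders are bounded by an integer $r$ independent of $n$. By \eqref{eq:W}, $\ord(a_i-gp_i)\geq n-b_i$. Hence $t^ra_i$ lies in $\bigcap_n(g,t^n)$, which is the ideal $(g)$ by Krull's intersection theorem. So $a_i/g\in\cO_{(0,z_0)}[t^{-1}]$ and $m=\sum(a_i/g)e_i$.

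Finally, two choices of $e_j$ differ by an element of $W^{>b_j}$, and $D_{\varphi_j}e_j-(eB_0)_j$ also lies in $W^{>b_j}$. For the filtration $V_{\varphi_j}$, the latter is the definition of $B_0$. For the other filtrations, it holds because $D_{\varphi_j}$ lowers the index by at most $k$. The last two assertions now follow from \eqref{eq:W}.
\end{proof}

\subsection{Sectorial bases}\label{ss:sectorial}
A \emph{sector at $\theta$} is a set $\Sigma=\{0<|t|<r,\ |\arg t-\theta|<\epsilon\}$. Write $z_0\in\Delta$ as $|z_0|e^{i\omega}$, where $\omega$ is arbitrary if $z_0=0$. A \emph{polar neighbourhood} of $(z_0,\omega)$ is a set
\[
U=\{z\neq0:\ |z-z_0|<\epsilon',\ |\arg z-\omega|<\epsilon'\}.
\]

\begin{proposition}\label{prop:sectorial}
Let $e$ be adapted at $z_0$, and let $\theta$ and $\omega$ be given. There are a sector $\Sigma$ at $\theta$, a polar neighbourhood $U$ of $(z_0,\omega)$, a diagonal matrix $J$ of integral powers of $t$, and a holomorphic basis $\wt e=eG$ on $\Sigma\times U$, such that:
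\begin{enumerate}
\item $AGA^{-1}=I+O(|t|^\delta)$ uniformly on $\Sigma\times U$;
\item in the basis $\wt eJ$, the matrix of $D$ is $t\Lambda'+\wt B$, with $\wt B$ bounded and block-diagonal.
\end{enumerate}
\end{proposition}

We call $\wt e$ a \emph{sectorial basis}. The proof rests on a scalar lemma, in which we use the variable $x=1/t$ and the closed wedges
\[
\Omega_R=\{e^{-i\theta}(R+se^{i\tau}):\ s\geq0,\ |\tau|\leq\epsilon\}.
\]

\begin{lemma}\label{lem:scalar}
Let $\xi(x)$ be a nonconstant polynomial. Take $\epsilon$ small enough, then $U$ small enough and $R$ large enough. On the space of bounded continuous functions on $\Omega_R\times U$ which are holomorphic in the interior, the operator $z\partial_x-\partial_x\xi$ has a right inverse whose norm is bounded independently of $R$.
\end{lemma}

\begin{proof}
Let $\xi_0x^m$ be the leading term of $\xi$, and put $\alpha=\arg\xi_0-m\theta-\omega$. Take $\epsilon<\pi/(2m)$ so small that the cosine has no zero on $[\alpha-m\epsilon,\alpha+m\epsilon]$, except possibly $\alpha$. On the edge $\tau=\pm\epsilon$, the argument of $d(\xi/z)/ds$ lies in $\alpha\pm[\epsilon,m\epsilon]$, up to an error which tends to $0$ as $U$ shrinks and $R$ grows. So on each edge $d\re(\xi/z)/ds$ has a fixed sign, and its modulus is at least $\kappa/|z|$, with $\kappa>0$ independent of $R$. Set
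\[
\cI f(x,z)=\frac1z\int_{x_*}^xe^{(\xi(x)-\xi(y))/z}f(y,z)\,dy.
\]
The point $x_*$ is the vertex if $\re(\xi/z)$ decreases along both edges. Otherwise it is the end at infinity of an edge along which $\re(\xi/z)$ increases. If it increases along both, then $\re(\xi/z)$ grows like $|x|^m$ in the whole wedge, because $2m\epsilon<\pi$; the two choices then agree by Cauchy's theorem.

Clearly $(z\partial_x-\partial_x\xi)\cI f=f$. In all cases, each boundary point is reached from $x_*$ by a path in the boundary along which $\re(\xi/z)$ decreases at a rate at least $\kappa/|z|$. So on the boundary
\[
|\cI f|\leq\frac{\sup|f|}{|z|}\int_0^\infty e^{-\kappa s/|z|}ds=\frac{\sup|f|}\kappa .
\]
For fixed $z$, the function $\cI f$ has exponential growth of order at most $m$, and the wedge has opening $2\epsilon<\pi/m$. By the Phragm\'en--Lindel\"of principle, the same bound holds inside.
\end{proof}

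\begin{proof}[Proof of Proposition \ref{prop:sectorial}]
Let $J=\diag(t^{n_i})$, with $b_i+n_i\in[0,1)$. If $P$ is small, then $J^{-1}PJ$ is holomorphic. So the matrix of $D$ in the basis $eJ$ is $t\Lambda'+B$, with $B$ holomorphic at $(0,z_0)$.

We look for $\wt eJ=eJ(I+Q)$, where the diagonal blocks of $Q$ vanish. Let $\wt B$ be the block-diagonal part of $B(I+Q)$, and put $F(Q)=(I+Q)\wt B-B(I+Q)$. The diagonal blocks of $F(Q)$ vanish too, and the equation to be solved is
\[
zt\partial_tQ=[Q,t\Lambda']+F(Q).
\]
With $Q=Y/x$, it reads
\[
\big(z\partial_x-\partial_x(\varphi_j-\varphi_i)\big)Y_{ij}=\big(zY/x-F(Y/x)\big)_{ij}\qquad(\varphi_i\neq\varphi_j).
\]
Applying Lemma \ref{lem:scalar} to each entry turns this into a fixed point problem for bounded $Y$ on $\Omega_R\times U$. The image of $Y=0$ is bounded independently of $R$. On any fixed ball the Lipschitz constant is $O(1/R)$, since $|x|\geq R$ and $F$ is a polynomial with bounded coefficients. For large $R$ there is thus a bounded solution, and $Q=O(|t|)$.

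The wedge $\Omega_R$ contains $1/t$ for all $t$ in some sector at $\theta$, which gives (2). As $G=I+JQJ^{-1}$ and the numbers $b_i+n_i$ differ by less than $1$, we get (1) after shrinking $U$.
\end{proof}

The next lemma will be applied to base changes between sectorial bases, and to the matrix of the pairing.

\begin{lemma}\label{lem:sign}
Let $\Sigma$ be a sector at $\theta$, and let $\xi\in t^{-1}\CC[t^{-1}]$ be nonzero. There are a sector $\Sigma'\subset\Sigma$ at $\theta$ and $\kappa>0$ with the following property. Let $z\neq0$, and let $h$ be a smooth function on $\Sigma$ with $\re h=\re(\xi/z)$. Suppose that some vector-valued function $y\not\equiv0$ on $\Sigma$ is bounded by a power of $|t|$ and satisfies
\begin{equation}\label{eq:type}
|d(e^{-h}y)|\leq\mathrm{const}\cdot|e^{-h}y|\,|dt/t|.
\end{equation}
Then $\re(\xi/z)\leq-\kappa/|zt|$ on $\Sigma'$.
\end{lemma}

\begin{proof}
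By Gronwall's inequality, $e^{-h}y$ vanishes nowhere, and on each ray it is bounded below by a power of $|t|$. So $\re(\xi/z)\leq\mathrm{const}\cdot L$ on each ray. If $\xi_0t^{-m}$ is the leading term of $\xi$, it follows that $\re(\xi_0t^{-m}/z)\leq0$ on $\Sigma$. If $\Sigma$ has half-opening $\epsilon$, this means that $|\arg(-\xi_0e^{-im\theta}/z)|\leq\pi/2-m\epsilon$. It suffices to choose $\Sigma'$ on which $|\xi|\geq|\xi_0/(2t)|$ and $\arg\xi$ is within $\epsilon/2$ of $\arg(\xi_0e^{-im\theta})$.
\end{proof}

\section{The twistor property near the singular point}

We can now prove \cite[Th.~5.0.1]{S09}.

\begin{theorem}[Sabbah]\label{th:main}
Let the triple $\cT=(\cM,\cM,C)$ on the disc $X$ be strictly specializable with ramification and exponential twist at $t=0$. Suppose that:
\begin{enumerate}
\item on $t\neq0$, the module $\cM$ is $\cO$-locally free of finite rank, and the values of $C$ are $C^\infty$ functions which are holomorphic in $z$ near $\bS$;
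\item $C$ is Hermitian;
\item $P\gr_\ell^\rM\psi_{t_q}^{\varphi,\beta}\rho_q^+\cT(\ell/2)$ is polarized pure for all $q\geq1$, $\varphi\in t_q^{-1}\CC[t_q^{-1}]$, $\re\beta\in(-1,0]$ and $\ell\geq0$.
\end{enumerate}
Then, on a neighbourhood of the origin, $\cT_{\min}$ is a wild twistor $\cD$-module of weight $0$, polarized by $(\mathrm{id},\mathrm{id})$.
\end{theorem}

The substance of the theorem is that the fibre $\cT_t$ is polarized pure for all small $t\neq0$. We prove this in \S\ref{ss:purity}, after computing the limit of the pairing in \S\S\ref{ss:model} and \ref{ss:asympt}. The formal passage to $\cT_{\min}$ is made in \S\ref{ss:min}.

\subsection{Ramification}
The triple $\rho_q^+\cT$ satisfies the same hypotheses, and its fibre at $t_q\neq0$ is the fibre of $\cT$ at $t_q^q$. Until the end of \S\ref{ss:purity} we may therefore assume (TL) and use the notation of Section \ref{s:bases}.

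\subsection{The limit pairing}\label{ss:model}
Equip $\Psi$ with the orthogonal sum $K$ of the pairings \eqref{eq:res}. By (3), each primitive part $P\gr_\ell^\rM\psi^{\varphi,\beta}$ has an orthonormal basis. Lift its elements to sections $v$ of $\rM_\ell\psi^{\varphi,\beta}$ on $\Delta$. By the Lefschetz decomposition, the $N^jv$ with $0\leq j\leq\ell$ form a basis of $\Psi$. We take it as the basis $u$ of \S\ref{ss:adapted}. Let $H$ be the diagonal matrix whose entry at $N^jv$ is $\ell-2j$.

\begin{lemma}\label{lem:model}
There is a holomorphic invertible matrix $Z(z)$ on $\Delta$ such that
\[
L^{-H/2}\,K(e^{L\nu}u,u)\,L^{-H/2}\longrightarrow\tp Z\,Z^c\qquad(L\to\infty),
\]
uniformly on $\bS$.
\end{lemma}

\begin{proof}
Let $v,v'$ be two of our lifts, of weights $\ell,\ell'$. The entry at $(N^jv,N^{j'}v')$ is
\[
(-1)^{j'}z^{j-j'}\sum_{n\geq j+j'}\frac{L^{\,n-(\ell+\ell')/2}}{(n-j-j')!}\,K(\nu^nv,v').
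\]
The terms with $2n>\ell+\ell'$ vanish, and those with $2n<\ell+\ell'$ tend to $0$. For $2n=\ell+\ell'$, primitivity and orthonormality show that $K(\nu^nv,v')$ is $1$ if $v=v'$ and $0$ otherwise. So the limit is $0$ for $v\neq v'$. For $v=v'$ it is $(-1)^{j'}z^{j-j'}/(\ell-j-j')!$, read as $0$ if $j+j'>\ell$.

On the span of the $N^jv$, let $Z$ be the triangular matrix
\[
Z_{mj}=\binom jm\frac{\sqrt{m!\,(\ell-m)!}}{(\ell-j)!}\,z^{j-m}\qquad(0\leq m\leq j\leq\ell).
\]
The required equality becomes
\[
\sum_m(-1)^m\binom jm\binom{j'}m\,m!\,(\ell-m)!=\frac{(\ell-j)!\,(\ell-j')!}{(\ell-j-j')!}.
\]
Both sides count the permutations of $\{1,\dots,\ell\}$ which send no element $\leq j$ to an element $\leq j'$, the left side by inclusion and exclusion.
\end{proof}

\subsection{Asymptotic behaviour of the pairing}\label{ss:asympt}
Let $z_0\in\bS$, and let $e,e'$ be adapted at $z_0,-z_0$. Unless otherwise stated, estimates are uniform for $z$ in a small closed arc of $\bS$ around $z_0$.

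\begin{lemma}\label{lem:moderate}
We have $C(e,e')=O(|t|^{-a})$ for some $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:rules}, the matrix $y=C(e,e')$ satisfies $|dy|\leq\mathrm{const}\cdot|t|^{-n}|y|\,|dt|$ for some $n\geq1$. Hence $|y(t)-y(t_0)|\leq|y(t_0)|/2$ on a disc of radius $\epsilon|t_0|^n$ around $t_0$, with $\epsilon$ independent of $t_0$. If $\chi\geq0$ is a standard bump function of mass one on this disc, then $|y(t_0)|\leq2|\int y\chi|$. Since $y$ is a moderate distribution, the right side is bounded by a power of $|t_0|$.
\end{proof}

\begin{lemma}\label{lem:offdiag}
Let $\wt e,\wt e'$ be sectorial bases at $\theta$, defined near $z_0$ and $-z_0$. On a small sector at $\theta$, the off-diagonal blocks of $C(\wt e,\wt e')$ and of $C\big(\wt e\exp(z\ov\Lambda),\wt e'\exp(z\ov\Lambda)\big)$ are $O(|t|^n)$ for every $n$.
\end{lemma}

\begin{proof}
Let $y$ be the $(\varphi,\eta)$-block of $C(\wt eJ,\wt e'J')$, with $\varphi\neq\eta$. By Lemma \ref{lem:moderate} it is bounded by a power of $|t|$. By \eqref{eq:rules} and Proposition \ref{prop:sectorial}(2), it satisfies \eqref{eq:type} uniformly in $z$, with
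\[
h=\varphi/z-z\ov\eta,\qquad \re h=\re\big((\varphi-\eta)/z\big).
\]
In particular $e^{-h}y$ is uniformly bounded by a power of $|t|$. By Lemma \ref{lem:sign}, for each $z$ either $y\equiv0$ or $\re h\leq-\kappa/|t|$ on $\Sigma'$. This proves the first assertion. Inserting $\exp(z\ov\Lambda)$ multiplies the block by $e^{z\ov\varphi-\eta/z}$. The modulus of this factor is $e^{\re h}$, which is at most $1$ whenever $y\not\equiv0$.
\end{proof}

\begin{proposition}\label{prop:asympt}
Put $f=eA^{-1}$ and $f'=e'A^{-1}$. The matrix $\Gamma$ with entries $C_{\varphi_i}(f_i,f'_j)$ satisfies
\[
\Gamma=K(e^{L\nu}u,u)+O(|t|^\delta).
\]
\end{proposition}

\begin{proof}
Write $t=re^{i\vartheta}$ and $\lambda_\beta=\beta\star z/z=\beta'+i\beta''\re z$. In this proof, blocks are indexed by the pairs $(\varphi,\beta)$. Cover a punctured disc by finitely many sectors on which Lemma \ref{lem:offdiag} applies to sectorial bases built from $e,e'$. Fix $\delta$ such that \eqref{eq:small} holds for the matrices $P$ occurring in $De$ and $De'$, and Proposition \ref{prop:sectorial}(1) holds for these sectorial bases.

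\smallskip
\emph{Claim. Suppose that $\Gamma=O(r^{-a})$, with $a>0$. Then the off-diagonal blocks of $\Gamma$ are $O(r^{\delta/3-a})$. If $a\geq\delta/2$, so are the diagonal blocks.}

\smallskip
Passing to the sectorial bases changes $\Gamma$ by $O(r^{\delta-a})$. So Lemma \ref{lem:offdiag} proves the claim for the blocks with two distinct exponential factors.

Let $y$ be the block indexed by $(\varphi,\beta)$ and $(\varphi,\gamma)$. Consider the commuting nilpotent operators $\nu_1y=\tp\nu\,y$ and $\nu_2y=y\,\nu^c$. From \eqref{eq:rules} and Proposition \ref{prop:adapted} we get, with $\mu=(\beta''-\gamma'')\im z$,
\begin{align}
r\partial_ry&=(\mu-\nu_1-\nu_2)\,y+O(r^{\delta-a}),\label{eq:radial}\\
-i\partial_\vartheta y&=(\lambda_\beta-\lambda_\gamma-\nu_1+\nu_2)\,y+O(r^{\delta-a}).\label{eq:angular}
\end{align}
Integrating \eqref{eq:radial} along a ray gives
\begin{equation}\label{eq:duhamel}
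y(r)=(r/r_1)^{\mu-\nu_1-\nu_2}y(r_1)+\int_{r_1}^r(r/s)^{\mu-\nu_1-\nu_2}\,O(s^{\delta-a})\,\frac{ds}s.
\end{equation}
The nilpotent operators contribute only powers of logarithms.

For those $z$ where $\mu\geq\delta/2-a$, keep $r_1$ fixed. Since $(r/s)^\mu\leq(r/s)^{\delta/2-a}$ for $s\geq r$, we get $y=O(r^{\delta/3-a})$ uniformly. This covers the diagonal blocks when $a\geq\delta/2$, as then $\mu=0$.

For those $z$ where $\mu<\delta/2-a$, we may assume $\beta\neq\gamma$. Suppose first that $z\neq\pm i$. Then $\lambda_\beta-\lambda_\gamma\notin\ZZ$, because $\beta',\gamma'\in(-1,0]$. Integrating \eqref{eq:angular} once around a circle shows that $y=O(r^{\delta-a})$, with a constant that may depend on $z$. This suffices to let $r_1\to0$ in \eqref{eq:duhamel}, and the first term disappears. The remaining integral is $O(r^{\delta-a})$ \emph{uniformly}, since now $(r/s)^\mu\leq(r/s)^{\delta/2-a}$ for $s\leq r$. The uniform bound extends to $z=\pm i$ because $y$ is continuous in $z$. The claim is proved.

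\smallskip
By Lemma \ref{lem:moderate} we can start with some $a\in\delta/6+(\delta/3)\NN$. Repeated use of the claim brings us to $a=\delta/6$. One more use shows that the off-diagonal blocks are $O(r^{\delta/6})$.

For a diagonal block $y$, put $w=t^{\nu_1}\ov t{}^{\,\nu_2}y$, with $0\leq\vartheta\leq2\pi$. By \eqref{eq:radial} and \eqref{eq:angular}, both $r\partial_rw$ and $\partial_\vartheta w$ are $O(r^{\delta/2})$. Hence $w=K_0(z)+O(r^{\delta/2})$ for some matrix $K_0(z)$. Comparing $\vartheta=0$ with $\vartheta=2\pi$ gives $e^{2\pi i(\nu_1-\nu_2)}K_0=K_0$, so $\nu_1K_0=\nu_2K_0$ by nilpotency. Therefore
\[
y=e^{L\nu_1}K_0+O(r^{\delta/3}).
\]
The corresponding block of $C_\varphi(e,e')$ is $|t|^{2\lambda_\beta}y$. Insert this in \eqref{eq:res} and put $\sigma=s+1+\lambda_\beta$. The error term contributes a function holomorphic near $\sigma=0$, while
\[
\int_{|t|<1}|t|^{2\sigma-2}\,\frac{L^n}{n!}\,\tfrac i{2\pi}\,dt\wedge d\ov t=\sigma^{-n-1}.
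\]
So the residue is $K_0$; that is, $K_0$ is the matrix of $K$ on $\psi^{\varphi,\beta}$.
\end{proof}

\subsection{Purity of the nearby fibres}\label{ss:purity}

\begin{proposition}\label{prop:pure}
The fibre $\cT_t$ is polarized pure for all small $t\neq0$.
\end{proposition}

\begin{proof}
By compactness of the circle, it suffices to treat $t$ in a small sector $\Sigma$ at a given $\theta$.

The space of polar coordinates on $\Delta$ is compact. So Proposition \ref{prop:sectorial} gives finitely many sectorial bases $\wt e^{\,j}=e^jG_j$ on $\Sigma\times U_j$ ($j\geq1$), and a smooth partition of unity $(\wt\chi_j)$ on $\Delta\smallsetminus\{0\}$, subordinate to $(U_j)$, with $|d\wt\chi_j|=O(1/|z|)$. We shrink the polar neighbourhoods before extracting the finite cover, so that $\wt e^{\,j}$ is defined on a larger one and $e^j$ is adapted at every point of $\ov{U_j}\cap\Delta$.

We add one more chart, $U_0=\{|z|<2|t|^k\}$, and take for $\wt e^{\,0}$ a basis adapted at $0$. For all $j\geq0$, put
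\[
\beps^j=\wt e^{\,j}\,A^{-1}\exp(z\ov\Lambda)\,L^{-H/2}Z^{-1}.
\]
For fixed $t$, these bases are holomorphic in $z$. We show that, after shrinking $\Sigma$, uniformly as $t\to0$,
\begin{align}
\beps^l&=\beps^j\big(I+O(|t|^\delta)\big)&&\text{on }U_j\cap U_l\cap\Delta,\label{eq:transition}\\
C(\beps^j,\beps^l)&\longrightarrow I&&\text{on }U_j\cap(-U_l)\cap\bS.\label{eq:gram}
\end{align}

Write $\wt e^{\,l}=\wt e^{\,j}T$. Propositions \ref{prop:adapted} and \ref{prop:sectorial}(1), with \eqref{eq:small} and compactness, give $ATA^{-1}=I+O(|t|^\delta)$. Conjugation by $L^{-H/2}Z^{-1}$ costs only a power of $L$. For \eqref{eq:transition}, it remains to control conjugation by $\exp(z\ov\Lambda)$. On $U_0$, this matrix and its inverse are bounded. For $j,l\geq1$, the conjugation multiplies the $(\varphi,\eta)$-block by a scalar of modulus
\[
\big|e^{z(\ov\eta-\ov\varphi)}\big|=\exp\big(|z|^2\re((\eta-\varphi)/z)\big).
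\]
Let $\varphi\neq\eta$. The $(\varphi,\eta)$-block of $J_j^{-1}TJ_l$ is bounded by a power of $|t|$. By Proposition \ref{prop:sectorial}(2), it satisfies \eqref{eq:type} with $h=(\eta-\varphi)/z$. By Lemma \ref{lem:sign}, for each $z$ either this block vanishes, or the modulus above is at most $1$ on a sector $\Sigma'$ independent of $z$. So no entry increases, and \eqref{eq:transition} follows.

Now consider the matrix of $C$ in the bases $\wt e^{\,j}A^{-1}\exp(z\ov\Lambda)$ and $\wt e^{\,l}A^{-1}\exp(z\ov\Lambda)$. Its off-diagonal blocks are $O(|t|^\delta)$ by Lemma \ref{lem:offdiag}. On the diagonal block $\varphi$, the exponentials turn $C$ into $C_\varphi$. By Propositions \ref{prop:asympt} and \ref{prop:sectorial}(1), the whole matrix is therefore $K(e^{L\nu}u,u)+O(|t|^\delta)$. Lemma \ref{lem:model} gives \eqref{eq:gram}.

To glue the bases, let $\chi$ be a cut-off function supported in $|z|<2$ and equal to $1$ on $|z|\leq1$. Put $\chi_0=\chi(z/|t|^k)$ and $\chi_j=(1-\chi_0)\wt\chi_j$ for $j\geq1$. The derivatives of these functions are $O(1/|z|)$ uniformly in $t$, and they vanish for $|z|<|t|^k$. Set
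\[
\beps=\sum_{j\geq0}\chi_j\,\beps^j.
\]
By \eqref{eq:transition} and \eqref{eq:gram}, this is a $C^\infty$ basis of $\cT_t$ on $\Delta$ for small $t$, and $C(\beps,\beps)\to I$ uniformly on $\bS$. On $U_j$ we have $\partial_{\ov z}\beps=\sum_l(\partial_{\ov z}\chi_l)(\beps^l-\beps^j)$. Hence $\partial_{\ov z}\beps=\beps a$, where $a=O(|t|^\delta/|z|)$, and $a=0$ for $|z|<|t|^k$. For $p>2$ this gives
\[
\|a\|_{L^p(\Delta)}=O\big(|t|^{\delta-k(1-2/p)}\big).
\]
Fix $p$ so close to $2$ that the exponent is positive. Then Lemma \ref{lem:criterion} applies for all small $t\in\Sigma$.
\end{proof}

\begin{remark}\label{rem:example}
The exact vanishing supplied by Lemma \ref{lem:sign} cannot be replaced by rapid decay. Let $s_1,s_2$ be an orthonormal basis along $\bS$, and let $a>0$. Consider the bundle on $\Delta$ with basis
\[
e_1=s_1,\qquad e_2=e^{-az}s_2+\tfrac54e^{-a/2}(z-\tfrac12)^{-1}s_1.
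\]
Then $C(e,e)=\diag(1,e^{a/z-az})+O(e^{-a/2})$. The sections of this bundle are
\[
w=\big(g_1+\tfrac54g_2(\tfrac12)(z-\tfrac12)^{-1}\big)s_1+g_2s_2,
\]
with $g_1,g_2$ holomorphic on $\Delta$. One of them is $v=(z-\frac12)^{-1}s_1+(1+\frac z2)^{-1}s_2$. For every $w$, the mean of $C(v,w)$ over $\bS$ is $-\ov{g_2(1/2)}+\ov{g_2(1/2)}=0$. If there were an orthonormal basis on $\Delta$, this mean would be the nondegenerate form $\sum(-1)^n\,\tp v_n\ov{w_n}$ in the Taylor coefficients. So the triple is not polarized pure, although for $a=1/t$ the error is smaller than every power of $t$.
\end{remark}

\subsection{The minimal extension}\label{ss:min}
The definition of a polarized wild twistor $\cD$-module \cite[\S3.1]{S09} asks for holonomicity and strict S-decomposability. It also imposes the conditions on nearby cycles at every point and along every function, rather than along $t$ only. These verifications are formal and are left implicit in \cite{S09}.

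We use \cite[Prop.~3.3.13]{S05}: a module which is strictly specializable along a coordinate $\tau$ is so along $\tau^n$; its nearby cycles are the same, up to reindexing and replacing $N$ by $N/n$; and a minimal extension along $\tau$ is one along $\tau^n$.

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Shrink $X$ so that Proposition \ref{prop:pure} holds on $X^*$. The localization of $\cT$ at any $x\in X^*$ then satisfies the hypotheses of the theorem, with $x$ as origin. Indeed, take any ramification at $x$. For $\varphi=0$, the $V$-filtration is the filtration by order of vanishing, and the nearby cycles are $\cT_x$, with $N=0$. For $\varphi\neq0$, the holomorphic sections generate the localized module over $\cO\langle D_\varphi\rangle$, so the $V$-filtration is constant and the nearby cycles vanish. It is therefore enough to check the axioms at the origin.

The module $\cM_{\min}$ is holonomic, since its characteristic variety lies in $\{t\tau=0\}$ as in Lemma \ref{lem:free}. It has no torsion, hence no punctual component. A nonzero germ $f$ vanishing at $0$ is a power of a coordinate, and the $V$-filtration does not depend on the coordinate. By the result just quoted, $\cM_{\min}$ is strictly S-decomposable.

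The pairing of $\cT_{\min}$ is Hermitian. Indeed, its difference with its adjoint takes values in distributions supported at $0$, on which the eigenvalues of $t\partial_t$ are negative integers. Modulo any $V^b$, a section of $V^{>-1}$ is killed by a product of operators $D-\beta\star z$ with $\ell_{z_0}(\beta)>-1$. For $z\in\bS\smallsetminus\{\pm i\}$, no such $\beta\star z/z$ is a negative integer. So the difference vanishes for these $z$, and for all $z$ by continuity.

Lastly, consider a twist $f^+\rho_{q,+}\cE^{-\varphi/z}\otimes\cT$. Normalize the fibre product of $f$ and $\rho_q$. This writes the twist as a direct sum of direct images, under ramified coverings $\rho$ of $X$, of triples $\cE^{-\eta/z}\otimes\rho^+\cT$ with $\eta$ meromorphic. On each covering disc, $f\circ\rho=\tau^n$ for some coordinate $\tau$. Direct image under a power map only rescales the indices of the $V$-filtration. Together with the quoted result and \eqref{eq:res}, this identifies the nearby cycles along $f$ with those along $\tau$, up to reindexing and positive constant factors in $N$ and $K$.

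Now replace $\tau$ by a root of $t$, and $\eta$ by its polar part in this new coordinate. This changes neither the $V$-filtration nor $N$. By \eqref{eq:res}, it multiplies the pairing on $\gr^\rM$ by $gg^c$, for a function $g$ of the form $e^{\alpha_0+\alpha_1z}$. Such a factor is absorbed by dividing an orthonormal basis by $g$. The required strict specializability, purity and polarization are thus those assumed in the theorem.
\end{proof}

\end{document}
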